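# Q-polynomial graphs without orthogonal equitable partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terwilliger conjectured that the adjacency algebra of a $Q$-polynomial graph is closed under entrywise multiplication. Liu disproved this using Cartesian products. She conjectured that every counterexample has two nontrivial equitable partitions such that each cell of one meets each cell of the other in exactly one vertex, and she proved this for abelian Cayley graphs. We disprove Liu's conjecture. For infinitely many $n$ there are at least $n^{(1/2-o(1))n}$ non-isomorphic counterexamples on $n$ vertices. They have four distinct eigenvalues, the least possible number. In these graphs, any bounded number of non-discrete equitable partitions have cells with $n^{1/2-o(1)}$ or more vertices in common.

## 1. Introduction

Let $\Gamma$ be a finite connected simple graph with vertex set $X$ and adjacency matrix $A$. Its *adjacency algebra* is $\mathbb R[A]$. Write $\circ$ for the entrywise product of vectors or matrices. For subspaces $U,W\subseteq\mathbb R^X$, let $U\circ W$ be the span of all $u\circ w$ with $u\in U$ and $w\in W$, and put $U^{\circ0}=\langle\mathbf 1\rangle$. Following Terwilliger [9, Definitions 20.1 and 20.2], $\Gamma$ is *$Q$-polynomial* if its eigenspaces have an ordering $V_0,\dots,V_d$ such that
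$$V_0+\dots+V_i=V_1^{\circ0}+\dots+V_1^{\circ i}\qquad(0\le i\le d).$$

A partition of $X$ is *equitable* if any two vertices in the same cell have equally many neighbours in each cell. It is *nontrivial* if it has at least two cells, and *discrete* if all its cells are singletons. We call two partitions *orthogonal* if each cell of one meets each cell of the other in exactly one vertex. Logarithms are natural unless a base is shown.

### Previous results

Terwilliger [9, Conjecture 20.4] conjectured that the adjacency algebra of every $Q$-polynomial graph is closed under $\circ$. Liu [4] disproved this with the Cartesian products $K_r^{\,a}\times K_{r,r}^{\,b}$, where $r\ge3$, $b\ge1$ and $a+b\ge2$, and with their complements. She then proposed that every counterexample resembles a product.

**Conjecture (Liu [4]).** If the adjacency algebra of a $Q$-polynomial graph is not closed under $\circ$, then the graph has two orthogonal nontrivial equitable partitions.

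Liu proved this for Cayley graphs of abelian groups. To my knowledge these are the strongest previous results on the question, and all previously known counterexamples to Terwilliger's conjecture satisfy Liu's conjecture.

### New results

For each prime $p\equiv3\pmod4$ with $p\ge7$, Section 2 defines a family $\mathcal G_p$ of graphs on a fixed set of $n=2(p^2-1)$ vertices.

**Theorem 1.**

**(a)** Every graph in $\mathcal G_p$ is connected and $Q$-polynomial, and has exactly four distinct eigenvalues. Its adjacency algebra is not closed under $\circ$.

**(b)** Let $p$ be sufficiently large. All but a fraction at most $\exp\big(-p^2/(40\log^2p)\big)$ of the graphs in $\mathcal G_p$ have the following property. For every $r\ge1$ and all non-discrete equitable partitions $\Pi_1,\dots,\Pi_r$, there are cells $C_i\in\Pi_i$ with
$$|C_1\cap\dots\cap C_r|\ \ge\ \frac{p+1}{(\log p)^{8r}}.$$

**(c)** The graphs with this property form at least $n^{(1/2-o(1))n}$ isomorphism classes.

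**Corollary 2.** Liu's conjecture is false. It has counterexamples on $2(p^2-1)$ vertices for every sufficiently large prime $p\equiv3\pmod 4$.

*Proof.* If two nontrivial partitions are orthogonal, the cell size of each equals the number of cells of the other. So neither is discrete. For large $p$, Theorem 1(b) with $r=2$ then gives two cells, one from each partition, that share more than one vertex. ∎

The theorem also refutes much weaker forms of the conjecture. One may allow up to $\log n/(17\log\log n)$ non-discrete equitable partitions, with cells of arbitrary sizes, and ask only that together they separate the vertices. Even this fails for the graphs in (b). For these graphs the bound is sharp up to a factor $O(\log\log n)$, by Proposition 8.

Four eigenvalues is the minimum. A $Q$-polynomial graph is regular and connected. If it has at most three eigenvalues, it is complete or strongly regular, and its adjacency algebra is closed under $\circ$.

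### Method

We glue Hadamard designs in the manner of Wallis [10] and Fon-Der-Flaass [2]; see [3, 5] for other variants. Cameron and Stark [1] used such a gluing, with Paley designs and random bijections, to construct existentially closed strongly regular graphs. The new points here are that a suitable variant is $Q$-polynomial, and that all its equitable partitions can be controlled at once.

For the second point, we extract from any sufficiently fine equitable partition a small certificate, called a *test*. We then show that a random graph in $\mathcal G_p$ passes no test. The proof of (b) is thus probabilistic, and it does not identify a small counterexample.

## 2. The graphs

Fix a prime $p\equiv3\pmod4$ with $p\ge7$, and put
$$\Omega=\mathbb F_p\cup\{\infty\},\qquad I=\mathbb F_p\setminus\{0\},\qquad j=|I|=p-1,\qquad g=\frac{p+1}{2}.$$
Let $\chi$ be the quadratic character of $\mathbb F_p$. For $\alpha\in\mathbb F_p$, define $h_\alpha:\Omega\to\{\pm1\}$ by
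$$h_\alpha(\infty)=1,\qquad h_\alpha(-\alpha)=-1,\qquad h_\alpha(a)=\chi(a+\alpha)\ \text{ otherwise}.$$
The vectors $\mathbf 1$ and $h_\alpha$ ($\alpha\in\mathbb F_p$) are pairwise orthogonal: they are the columns of Paley's Hadamard matrix [7]. The rows of that matrix are also orthogonal, so any two rows differ in exactly $g$ places. Since $g-1=j/2$, we obtain
$$\#\{\alpha\in I: h_\alpha(a)\ne h_\alpha(a')\}\ge j/2\qquad(a\ne a').\tag{1}$$

The vertex set $X$ is the disjoint union of $2j$ copies of $\Omega$. These are the *left fibres* $L_x$ ($x\in I$) and the *right fibres* $R_y$ ($y\in I$). We write $L_x(a)$ and $R_y(b)$ for their vertices. The two *sides* are $L=\bigcup_xL_x$ and $R=\bigcup_yR_y$. The sign of $h_0$ splits each fibre into two *half-fibres* of size $g$.

Choose permutations $\sigma_x$ and $\tau_y$ of $I$, and signs $\varepsilon_{xy}\in\{\pm1\}$, for $x,y\in I$. The edges are as follows.

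* Two distinct vertices on the same side are adjacent if and only if they lie in the same half-fibre.
* The vertices $L_x(a)$ and $R_y(b)$ are adjacent if and only if $\varepsilon_{xy}\,h_{\sigma_x(y)}(a)\,h_{\tau_y(x)}(b)=-1$.

Thus
$$A_{L_x(a),R_y(b)}=\tfrac12\big(1-\varepsilon_{xy}\,h_{\sigma_x(y)}(a)\,h_{\tau_y(x)}(b)\big).\tag{2}$$

Let $\mathcal G_p$ be the set of graphs obtained in this way. The block (2) determines $\sigma_x(y)$, $\tau_y(x)$ and $\varepsilon_{xy}$, so $|\mathcal G_p|=2^{j^2}(j!)^{2j}$. A uniformly random member of $\mathcal G_p$ is obtained by choosing all permutations and signs uniformly and independently.

## 3. Proof of Theorem 1(a)

**The eigenspaces.** Let $u_{xy}\in\mathbb R^X$ equal $h_{\sigma_x(y)}$ on $L_x$ and vanish elsewhere. Let $v_{xy}$ equal $\varepsilon_{xy}h_{\tau_y(x)}$ on $R_y$ and vanish elsewhere. These $2j^2$ vectors are pairwise orthogonal. Their orthogonal complement is the $4j$-dimensional space $D$ of functions that are constant on half-fibres.

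Write $A=A_{\rm in}+A_{\rm out}$, where $A_{\rm in}$ records the edges within the sides. The vectors $u_{xy}$ and $v_{xy}$ sum to zero on each half-fibre, so $A_{\rm in}$ acts on them as $-1$. On $D$ it acts as $g-1$. By (2) and orthogonality,
$$A_{\rm out}u_{xy}=-g\,v_{xy},\qquad A_{\rm out}v_{xy}=-g\,u_{xy}.$$
Each vertex has $g/2$ neighbours in each half-fibre on the opposite side. Hence, for $f\in D$, the value of $A_{\rm out}f$ at a vertex is half the sum of $f$ over the opposite side.

Put $\zeta=\mathbf 1_L-\mathbf 1_R$. Let $D_0\subset D$ consist of the functions with sum zero on each side. We obtain the following decomposition of $\mathbb R^X$.

| Eigenspace | Eigenvalue | Dimension |
|---|---|---|
| $V_0=\langle\mathbf 1\rangle$ | $g-1+jg$ | $1$ |
| $V_1=\langle u_{xy}+v_{xy}:x,y\in I\rangle$ | $-g-1$ | $j^2$ |
| $V_2=\langle u_{xy}-v_{xy}:x,y\in I\rangle\oplus D_0$ | $g-1$ | $j^2+4j-2$ |
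| $V_3=\langle\zeta\rangle$ | $g-1-jg$ | $1$ |

The four eigenvalues are distinct because $j>2$. The graph is regular and its degree is a simple eigenvalue, so it is connected.

**The $Q$-polynomial property.** Let $U=\langle h_\alpha:\alpha\in I\rangle\subset\mathbb R^\Omega$. This is the space of functions with sum zero on both level sets of $h_0$. These level sets have size $g\ge4$. If $a,b,c$ are distinct points of one level set, the corresponding standard basis vectors satisfy
$$e_a=(e_a-e_b)\circ(e_a-e_c)\in U\circ U.$$
So $U\circ U=\mathbb R^\Omega$. We have $h_\alpha\circ h_\alpha=\mathbf 1$, while $h_\alpha\circ h_\beta\perp\mathbf 1$ for $\alpha\ne\beta$. Therefore
$$\langle h_\alpha\circ h_\beta:\alpha,\beta\in I,\ \alpha\ne\beta\rangle=\mathbf 1^\perp\subset\mathbb R^\Omega.\tag{3}$$

Put $w_{xy}=u_{xy}+v_{xy}$. The nonzero products of two such vectors are
$$w_{xy}\circ w_{xy}=\mathbf 1_{L_x}+\mathbf 1_{R_y},\qquad w_{xy}\circ w_{xy'}=u_{xy}\circ u_{xy'},\qquad w_{xy}\circ w_{x'y}=v_{xy}\circ v_{x'y},$$
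where $x\ne x'$ and $y\ne y'$. By (3), the last two types span all functions with sum zero on every fibre. A function constant on fibres is orthogonal to all products of the first type exactly when it is a multiple of $\zeta$. Consequently
$$V_1\circ V_1=\zeta^\perp=V_0+V_1+V_2.$$
In particular $u_{xy}\in V_1\circ V_1$. So $V_1^{\circ3}$ contains $w_{xy}\circ u_{xy}=\mathbf 1_{L_x}$, which is not orthogonal to $\zeta$. Hence $V_1^{\circ2}+V_1^{\circ3}=\mathbb R^X$, and the ordering $V_0,V_1,V_2,V_3$ is $Q$-polynomial.

**Failure of closure.** The matrices $\mathbf 1\mathbf 1^{\mathsf T}$ and $\zeta\zeta^{\mathsf T}$ are multiples of spectral projections, so they lie in $\mathbb R[A]$. We have
$$A\circ\tfrac12\big(\mathbf 1\mathbf 1^{\mathsf T}+\zeta\zeta^{\mathsf T}\big)=A_{\rm in}.$$
But $A_{\rm in}$ has both $-1$ and $g-1$ as eigenvalues on $V_2$, whereas every element of $\mathbb R[A]$ is scalar on $V_2$. Thus $A_{\rm in}\notin\mathbb R[A]$. ∎

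## 4. Two lemmas

The first lemma is an uncertainty principle for the Paley matrix, analogous to Tao's for the Fourier matrix of prime order [8].

**Lemma 3.** Let $\gamma:\Omega\to\mathbb Q$ be nonzero, with support of size at most $p/8$. Then $\sum_a\gamma(a)h_\alpha(a)=0$ for at most $5p/8$ values of $\alpha\in\mathbb F_p$.

*Proof.* Scale $\gamma$ so that its values are integers with greatest common divisor $1$. Put $T=\operatorname{supp}\gamma\cap\mathbb F_p$ and $e=(p-1)/2$, and consider
$$f(t)=\gamma(\infty)+\sum_{a\in T}\gamma(a)(t+a)^e\in\mathbb F_p[t].$$
Suppose that $f=0$. The binomial coefficients $\binom ei$ are nonzero modulo $p$, so comparing coefficients of $t^{e-i}$ gives $\sum_{a\in T}\gamma(a)a^i=0$ in $\mathbb F_p$ for $0\le i<e$. Since $|T|\le e$, the Vandermonde determinant shows that $p\mid\gamma(a)$ for all $a\in T$. Then also $p\mid\gamma(\infty)$, a contradiction.

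So $f$ has at most $e$ roots. For $\alpha\notin-T$, Euler's criterion gives $\sum_a\gamma(a)h_\alpha(a)\equiv f(\alpha)\pmod p$. The sum therefore vanishes for at most $e+|T|\le5p/8$ values of $\alpha$. ∎

**Lemma 4.** Let $\Pi$ be a non-discrete equitable partition of a graph in $\mathcal G_p$. Then at least $(j-1)g$ vertices of $R$ lie in non-singleton cells.

*Proof.* Let $v\in L$ and $v'\ne v$. We claim that at least $(j-1)g$ vertices of $R$ are adjacent to exactly one of $v,v'$.

* Suppose $v'$ lies in another left fibre. In each $R_y$, the two neighbourhoods are level sets of two orthogonal vectors $h_\beta,h_{\beta'}$, so they differ in $g$ vertices. This gives $jg$ vertices.
* Suppose $v'$ lies in the same fibre as $v$. By (1), the neighbourhoods are complementary in at least $j/2$ right fibres. This gives at least $jg$ vertices.
* Suppose $v'\in R$. Then $v$ has $jg$ neighbours in $R$, while $v'$ has $g-1$.

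This proves the claim, which also holds with the sides exchanged.

A vertex adjacent to exactly one of two vertices in a common cell cannot itself form a singleton cell. So the lemma follows if some vertex of $L$ lies in a non-singleton cell. Such a vertex exists: $\Pi$ has a non-singleton cell, and if that cell lies in $R$, we apply the claim with the sides exchanged. ∎

## 5. Proof of Theorem 1(b)

Throughout this section $p$ is sufficiently large. Put
$$\lambda=\log p,\qquad \ell=\lfloor p/\lambda\rfloor,\qquad K=\lceil\lambda^2\rceil,\qquad q=\lceil\ell/K\rceil.$$
Then $Kq\ge\ell$, $\ \ell\le p/16$, and $4\ell q\le5p^2/\lambda^4$. A partition *shatters* a fibre if at least $\lambda^8$ of its cells meet that fibre.

**Proposition 5.** With probability at least $1-\exp(-p^2/(40\lambda^2))$, a uniformly random graph in $\mathcal G_p$ has the property that every non-discrete equitable partition shatters fewer than $2\ell$ left fibres.

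### 5.1 Tests

A *test* consists of:

* subsets $I_L,I_R\subset I$, each of size $\ell$;
* pairwise disjoint sets $S_1,\dots,S_K\subset X$;
* ordered pairs $(z_i,z_i')$ for $1\le i\le\ell q$, whose $2\ell q$ entries are distinct vertices outside $S_1\cup\dots\cup S_K$.

The vertices in the sets $S_k$ and in the pairs are called *marked*. We require the following.

**(T1)** At most $11p^2/\lambda^4$ vertices are marked.

**(T2)** Every $S_k$ meets every $L_x$ with $x\in I_L$.

**(T3)** Every $R_y$ with $y\in I_R$ contains exactly $q$ of the first entries $z_i$.

**(T4)** Each $L_x$ with $x\in I_L$, and each $R_y$ with $y\in I_R$, contains at most $p/8$ marked vertices.

This definition does not involve the permutations or the signs. A graph *passes* the test if $z_i$ and $z_i'$ have equally many neighbours in $S_k$, for all $i$ and $k$.

A test is determined by $I_L$, $I_R$ and a list of the marked vertices with their roles. There are $K+2\ell q\le n$ possible roles. So the number of tests is at most
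$$4^p\,(n^2+1)^{11p^2/\lambda^4}=\exp\big(O(p^2/\lambda^3)\big).\tag{4}$$

### 5.2 A fine equitable partition yields a test

**Lemma 6.** Suppose that $\Gamma\in\mathcal G_p$ has a non-discrete equitable partition $\Pi$ that shatters at least $2\ell$ left fibres. Then $\Gamma$ passes some test.

*Proof.* **Choosing the sets.** Label the cells of $\Pi$ independently at random. A cell receives each label $k\in\{1,\dots,K\}$ with probability $\lambda^{-6}$, and is unlabelled with probability $1-K\lambda^{-6}$. Let $S_k$ be the union of the cells labelled $k$, and let $S=\bigcup_kS_k$.

The expected size of $S$ is $K\lambda^{-6}n\le3p^2/\lambda^4$. So $|S|\le6p^2/\lambda^4$ with probability at least $1/2$. The probability that some $S_k$ misses some shattered left fibre is at most
$$Kp\,(1-\lambda^{-6})^{\lambda^8}\le Kp\exp(-\lambda^2)=o(1).$$
Fix a labelling for which $|S|\le6p^2/\lambda^4$ and every $S_k$ meets every shattered left fibre.

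**Choosing the pairs.** By Lemma 4, the unlabelled non-singleton cells contain at least $(j-1)g-|S|\ge3p^2/7$ vertices of $R$.

A non-singleton cell with $m\ge1$ vertices in $R$ contains at least $m/3$ disjoint ordered pairs whose first entry is in $R$. Indeed, there is one such pair if $m=1$, and there are $\lfloor m/2\rfloor$ if $m\ge2$. We thus obtain at least $p^2/7$ disjoint pairs, each inside an unlabelled cell and with first entry in $R$.

At least $2\ell$ right fibres contain $q$ or more of these first entries. Otherwise the number of pairs would be at most $2\ell(p+1)+pq=o(p^2)$. Select $2\ell$ such fibres. For each of them keep exactly $q$ pairs with first entry in it, and discard all other pairs.

**Removing crowded fibres.** The set $S$ and the kept pairs together contain at most $6p^2/\lambda^4+4\ell q\le11p^2/\lambda^4$ vertices. Hence at most $88p/\lambda^4<\ell$ fibres contain more than $p/8$ of these vertices. Avoiding those fibres, choose $\ell$ shattered left fibres and $\ell$ of the selected right fibres. These choices define $I_L$ and $I_R$. Keep only the pairs whose first entry lies in some $R_y$ with $y\in I_R$.

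Conditions (T1)–(T4) now hold. Each $S_k$ is a union of cells and each pair lies in one cell. Since $\Pi$ is equitable, $\Gamma$ passes this test. ∎

### 5.3 A fixed test is rarely passed

**Lemma 7.** A uniformly random graph in $\mathcal G_p$ passes a given test with probability at most $(17/18)^{\lfloor\ell^2/2\rfloor}$.

*Proof.* **Step 1: a linear equation in the signs.** Let $\mathbf e_1,\dots,\mathbf e_K$ and $\mathbf f_1,\dots,\mathbf f_{\ell q}$ be the standard bases of $\mathbb Q^K$ and $\mathbb Q^{\ell q}$. Define $s:X\to\mathbb Q^K$ and $t:X\to\mathbb Q^{\ell q}$ by
$$s(v)=\mathbf e_k\quad(v\in S_k),\qquad t(z_i)=\mathbf f_i,\qquad t(z_i')=-\mathbf f_i,$$
with all other values zero. The graph passes the test exactly when
$$\sum_{v,w\in X}A_{vw}\,s(v)\otimes t(w)=0.$$
Put
$$M_{xy}(a,b)=s(L_x(a))\otimes t(R_y(b))+s(R_y(b))\otimes t(L_x(a)),$$
$$\xi_{xy}=\sum_{a,b\in\Omega}h_{\sigma_x(y)}(a)\,h_{\tau_y(x)}(b)\,M_{xy}(a,b).$$
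The edges within the sides are the same for all graphs in $\mathcal G_p$. So by (2), passing the test is equivalent to
$$\sum_{x,y\in I}\varepsilon_{xy}\,\xi_{xy}=\xi_*,\tag{5}$$
where $\xi_*$ depends only on the test. The vector $\xi_{xy}$ depends only on the test and on the two values $\sigma_x(y)$ and $\tau_y(x)$.

Let $\rho$ be the dimension of the span of all the $\xi_{xy}$. Given the permutations, choose $\rho$ linearly independent vectors among them, and fix the signs of the others. At most one choice of the remaining $\rho$ signs satisfies (5). (This is a standard observation; compare [6].) Hence
$$\Pr(\text{pass})\le\mathbb E\,2^{-\rho}.\tag{6}$$

**Step 2: revealing the permutations.** We perform $\lfloor\ell^2/2\rfloor$ rounds. In each round we select a new pair $(x,y)\in I_L\times I_R$ and reveal $\sigma_x(y)$ and $\tau_y(x)$, and hence $\xi_{xy}$. All selections below are made by a fixed rule from the values already revealed.

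Suppose that $m<\ell^2/2$ rounds have been completed. Let $Z$ be the span of the $m$ vectors revealed so far. For $y\in I_R$, put
$$E_y=\mathbb Q^K\otimes\langle\mathbf f_i:z_i\in R_y\rangle.$$
The sum of these spaces is direct, and by (T3) each has dimension $Kq\ge\ell$. So at most $m/\ell<\ell/2$ of them lie in $Z$. Also, there are at most $m/\ell<\ell/2$ indices $y\in I_R$ for which all $\ell$ pairs $(x,y)$ have been used. We can therefore select an unused pair $(x,y)\in I_L\times I_R$ with $E_y\not\subseteq Z$.

We claim that, conditionally on all previous rounds,
$$\Pr(\xi_{xy}\notin Z)\ge\tfrac19.\tag{7}$$

Choose $k$ and $i$ such that $z_i\in R_y$ and $\mathbf e_k\otimes\mathbf f_i\notin Z$. Choose a $\mathbb Q$-linear functional $\varphi$ that vanishes on $Z$ and has $\varphi(\mathbf e_k\otimes\mathbf f_i)=1$. Define a rational $\Omega\times\Omega$ matrix by $B(a,b)=\varphi(M_{xy}(a,b))$.

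By (T2), there is $a_0$ with $L_x(a_0)\in S_k$. Write $z_i=R_y(b_0)$. Since $s(z_i)=0$, we have $B(a_0,b_0)=1$. Moreover $B(a,b)=0$ unless both $L_x(a)$ and $R_y(b)$ are marked. By (T4), $B$ has at most $p/8$ nonzero rows and at most $p/8$ nonzero columns.

Put $\alpha=\sigma_x(y)$ and $\beta=\tau_y(x)$. The previous rounds have fixed at most $\ell-1$ values of each of $\sigma_x$ and $\tau_y$. Conditionally on those rounds, $\alpha$ and $\beta$ are independent, and each is uniform on a set of size at least $p-\ell\ge15p/16$.

Apply Lemma 3 to the column $B(\cdot,b_0)$. With probability at least $1-\frac{5/8}{15/16}=\frac13$, the function
$$\gamma_\alpha(b)=\sum_aB(a,b)h_\alpha(a)$$
is nonzero at $b_0$. Its support always has size at most $p/8$. Given such an $\alpha$, a second application of Lemma 3 shows that, with probability at least $\frac13$,
$$\varphi(\xi_{xy})=\sum_b\gamma_\alpha(b)h_\beta(b)\ne0.$$
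Since $\varphi$ vanishes on $Z$, this proves (7).

**Step 3: conclusion.** By (7), the conditional expectation of $2^{-\dim Z}$ after a round is at most $\frac89+\frac19\cdot\frac12=\frac{17}{18}$ times its value before the round. Since $\rho$ is at least the final value of $\dim Z$, we get $\mathbb E\,2^{-\rho}\le(17/18)^{\lfloor\ell^2/2\rfloor}$. Now apply (6). ∎

### 5.4 Completing the proof

*Proof of Proposition 5.* By (4) and Lemma 7, the probability that a random graph passes some test is at most
$$\exp\Big(O(p^2/\lambda^3)-\big(\tfrac1{36}-o(1)\big)p^2/\lambda^2\Big)\le\exp\big(-p^2/(40\lambda^2)\big).$$
By Lemma 6, a graph that passes no test has the required property. ∎

*Proof of Theorem 1(b).* Let $\Gamma$ have the property in Proposition 5, and let $\Pi_1,\dots,\Pi_r$ be non-discrete equitable partitions. If $\lambda^{8r}\ge p+1$, take the cells through any one vertex.

Otherwise $r\le\lambda/4$. The partitions then shatter fewer than $2\ell r\le p/2<j$ left fibres in total. So some left fibre is shattered by none of them. The common refinement of $\Pi_1,\dots,\Pi_r$ divides this fibre into at most $\lambda^{8r}$ parts. One of these parts has at least $(p+1)/\lambda^{8r}$ vertices. ∎

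## 6. Proof of Theorem 1(c)

Fix $\Gamma\in\mathcal G_p$. We bound the number of bijections $\psi:X\to X$ that are isomorphisms from some $\Gamma'\in\mathcal G_p$ onto $\Gamma$. Since $\psi$ determines $\Gamma'$, this bounds the number of members of $\mathcal G_p$ isomorphic to $\Gamma$.

In both graphs $V_3=\langle\zeta\rangle$, so $\psi$ preserves or exchanges the sides. It therefore permutes the $4j$ half-fibres, which are the components of the subgraphs induced on the sides. There are at most $(4j)!$ choices for this permutation. Fix one. Then the set $\psi(F)$ is known for every fibre $F$.

Fix a fibre $F$. For each fibre $F'$ on the opposite side, the vertices of $\psi(F)$ fall into two classes according to their $\Gamma$-neighbourhoods in $\psi(F')$. This gives $j$ known bipartitions of $\psi(F)$. In some order, they are the images of the bipartitions of $F$ given by the signs of the $h_\alpha$ with $\alpha\in I$.

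By (1), any two vertices of $\psi(F)$ are separated by at least half of these bipartitions. Put $c=\lceil2\log_2p\rceil$. Since $\binom{p+1}2\,2^{-c}<1$, a random choice shows that some $c$ of the bipartitions separate all vertices of $\psi(F)$. Fix such a list. The restriction $\psi|_F$ is then determined by the preimage of one class from each bipartition in the list. Each preimage is a level set of some $h_\alpha$ with $\alpha\in I$, so there are at most $(2j)^c$ possibilities for $\psi|_F$.

Each isomorphism class therefore contains at most
$$(4j)!\,(2j)^{2jc}=\exp\big(O(p\log^2p)\big)$$
members of $\mathcal G_p$. For large $p$, at least half of the $2^{j^2}(j!)^{2j}$ members have the property in (b). The number of their isomorphism classes is thus at least
$$\exp\big((2-o(1))\,p^2\log p\big)=n^{(1/2-o(1))n}.\qquad∎$$

## 7. How many partitions separate the vertices?

For the graphs in Theorem 1(b), a family of non-discrete equitable partitions with discrete common refinement must have more than $\log p/(8\log\log p)$ members. For large $p$ this exceeds $\log n/(17\log\log n)$, as stated in the introduction. The next result shows that this is close to the truth.

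**Proposition 8.** Every graph in $\mathcal G_p$ has a family of at most $\lceil2\log_2n\rceil$ non-discrete equitable partitions whose common refinement is discrete.

*Proof.* For a permutation $\mu$ of $I$, define a partition $\Pi_\mu$ by splitting each $L_x$ according to the sign of $u_{x,\mu(x)}$, and each $R_{\mu(x)}$ according to the sign of $v_{x,\mu(x)}$. All its cells have size $g$. The functions constant on its cells are spanned by these vectors and the indicators of the fibres. By Section 3 this space is $A$-invariant, so $\Pi_\mu$ is equitable.

Every $\Pi_\mu$ separates vertices in different fibres. By (1), a uniformly random $\mu$ separates two given vertices of the same fibre with probability at least $1/2$. For $\lceil2\log_2n\rceil$ independent choices of $\mu$, the expected number of unseparated pairs is therefore less than $1$. ∎
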